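\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{overview}[thm]{Overview}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}_{+1}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
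\newcommand{\cls}[1]{[\![#1]\!]}
\newcommand{\cn}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}

\begin{document}

\title{On the Equality of $KE$-theory and $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the natural map from Kasparov's group $KK_G(A,B)$ to
Dumitra\c{s}cu's group $KE_G(A,B)$ is an isomorphism, for every locally compact
$\sigma$-compact group $G$ and all separable graded $G$-$C^*$-algebras $A$ and
$B$. This settles a question of Meyer, who had shown that the map is split
injective. We give a formula for the inverse, and we show that homotopic
asymptotic Kasparov modules become operator homotopic after degenerate modules
are added. The main tool is a Mayer--Vietoris sequence in $KK_G$ that holds for
an arbitrary pair of invariant ideals.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
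\section{Introduction}

Two bivariant $K$-theories for $C^*$-algebras have been in general use since
1990. The $KK$-theory of G.~G.~Kasparov \cite{Kas81}, \cite{Kas88} is built from
operators that commute with a representation up to compact operators. The
$E$-theory of A.~Connes and N.~Higson \cite{CoHg}, \cite{Hg90} is built from
families of maps that become multiplicative as a parameter tends to infinity.
There is a canonical functor from the first theory to the second. It is not an
isomorphism, because $E$-theory is exact on all extensions and, as G.~Skandalis
showed \cite{Sk91}, $KK$-theory is not.

D.~Dumitra\c{s}cu \cite{Du02}, \cite{Du16} introduced a third theory, called
$KE$-theory, that borrows from both. Its cycles, the asymptotic Kasparov
modules, are families of operators $\{F_t\}_{t\geq1}$ whose commutators with a
representation tend to zero in norm but need not be compact. He constructed an
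associative product and natural transformations
$$
KK_G(A,B)\xrightarrow{\ \Theta\ }KE_G(A,B)\xrightarrow{\ \Xi\ }E_G(A,B)
$$
that respect products. Whether the groups in the middle are new was left open.

The best result on this question known to us is due to R.~Meyer \cite{Mey16}.
For second countable $G$ he proved that $\Xi$ factors through $KK_G$ and that
$\Theta$ is split injective. His method is to produce completely positive
asymptotic morphisms, as in K.~Thomsen's picture of $KK_G$ \cite{Th99}. Meyer
stated that he expected $KE_G$ and $KK_G$ to be isomorphic but could not prove
it. He also named the obstacle: no way was known to deform an asymptotic
Kasparov module into one with compact commutators. We remove this obstacle.

\begin{mthm}
Let $G$ be a locally compact $\sigma$-compact group, and let $A$ and $B$ be
separable graded $G$-$C^*$-algebras.
\begin{enumerate}
\item[(a)] The map $\Theta:KK_G(A,B)\to KE_G(A,B)$ is an isomorphism.
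\item[(b)] Up to Bott periodicity, its inverse sends an asymptotic Kasparov
module $(\E,\vf,F)$, with $F$ a self-adjoint contraction, to the Kasparov module
over $C_0((1,\infty),B)\otimes\Cl$ whose operator is
$$
v\big(\sin\pi F+(1+\cos\pi F)\,\eps\big)v-\eps .
$$
Here $\eps$ is the Clifford generator and $v$ is a cut-off operator as in
Subsection \ref{ss:Lambda}.
\item[(c)] Two asymptotic Kasparov modules have the same class if and only if
they become operator homotopic after degenerate modules are added to them.
\end{enumerate}
\end{mthm}

The idea behind (a) is as follows. The errors in an asymptotic Kasparov module
lie in the sum of two ideals, the locally compact families and the families
that vanish at infinity. A module with errors only in the first ideal comes
from $KK$-theory. A module with errors only in the second is null-homotopic.
The two ideals meet in an algebra that is Morita equivalent to the contractible
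algebra $C_0([1,\infty),B)$. A Mayer--Vietoris sequence should therefore split
every module into one of each kind. Exact sequences in $KK$-theory normally
need completely positive sections, but we show that this one is always
available (Theorem \ref{T:MV}). The proof of the Main Theorem does not use the
product of $KE$-theory.

Other asymptotic pictures of $KK$-theory are known for trivially graded
algebras without group action. M.~Dadarlat, R.~Willett and J.~Wu \cite{DWW}
identify $KK(A,B)$ with the $K$-theory of a localization algebra, and R.~Willett
and G.~Yu \cite{WY} describe it by paths of asymptotically commuting
projections. These works rest on absorbing representations and Paschke duality,
and in both the commutators are compact at each time. We do not use their
results, although our formula in (b) is a relative of the exponential boundary
map that occurs in \cite{DWW}. Part (c) is the analogue of a theorem of Kasparov
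and Skandalis for $KK$-theory, and its proof adapts the argument of
\cite[Thm.~19]{Sk84}.

\medskip
Here is the plan. {\bf Section 1} fixes conventions and lists the results that
we quote. In {\bf Section 2} we enlarge the class of cycles so that the two
ideals play equal roles. {\bf Section 3} proves that $\Theta$ is surjective; its
last subsection contains the proof of the Mayer--Vietoris theorem. In
{\bf Section 4} we construct the inverse map, which completes (a) and (b).
{\bf Section 5} proves (c) and deduces a perturbation theorem for cycles.
{\bf Section 6} collects consequences.

\section{Preliminaries: conventions and quoted results}

A {\em $G$-algebra} is a separable $\mathbb Z/2$-graded $C^*$-algebra with a
continuous action of $G$ by even automorphisms. Hilbert modules are graded and
countably generated, and carry a compatible continuous action of $G$.
Homomorphisms and representations are even and equivariant. Commutators and
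tensor products are graded. We identify unitarily equivalent modules, and we
write $a$ for $\vf(a)$. An operator $T$ is {\em $G$-continuous} if
$g\mapsto g(T)$ is norm continuous.

\subsection{Fields of modules and their ideals}

Put $L=[1,\infty)$ and $BL=C_0(L,B)$. A {\em field} is a Hilbert $BL$-module
$\E$ with a representation $\vf:A\to\sB(\E)$. The fibres at $t\in L$ of $\E$ and
of $T\in\sB(\E)$ are written $\E_t$ and $T_t$. The algebra $C_b(L)$ acts
centrally on $\E$. Besides the compact operators $\sK(\E)$, we use three closed
invariant ideals of $\sB(\E)$:
\begin{gather*}
\sC(\E)=\{T: fT\in\sK(\E)\text{ for all }f\in C_0(L)\},\\
\sJ(\E)=\{T:\lim_{t\to\infty}\|T_t\|=0\},\qquad \sN(\E)=\sC(\E)+\sJ(\E).
\end{gather*}
We omit $\E$ when no confusion can arise. The ideal $\sJ$ is the closure of
$C_0(L)\sB(\E)$, so $\sC\cap\sJ=\sK$. If $\sI$ stands for any of $\sK$, $\sC$,
$\sJ$, $\sN$, and if $S,S'\in\sB(\E,\E')$, then
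\begin{equation}\label{E:perm}
S\,\sI(\E)\,S'^*\subset\sI(\E'),\qquad
C([0,1],\sI(\E))\subset\sI(\E[0,1]).
\end{equation}

Given a field, let $\sD_\sI$ be the set of $G$-continuous $T\in\sB(\E)$ such
that $[T,a]$ and $(g(T)-T)a$ lie in $\sI$ for all $a\in A$ and $g\in G$. This is
a unital graded $C^*$-algebra. To see that the second condition passes to
products and adjoints, note that $T$ and $g(T)$ both graded-commute with $A$
modulo $\sI$.

\subsection{$KE$-theory}

\begin{definition}[\cite{Du02}]
An {\em asymptotic Kasparov module} is a triple $(\E,\vf,F)$, consisting of a
field and an odd $G$-continuous $F\in\sB(\E)$, such that for all $a\in A$ and
$g\in G$
$$
(F-F^*)a,\quad [F,a],\quad (g(F)-F)a\ \in\sJ,\qquad
a(F^2-1)a^*\geq0\ \text{ modulo }\sN .
$$
A {\em homotopy} is such a triple for $(A,B[0,1])$. The homotopy classes form
the abelian group $KE_G(A,B)$ under direct sum.
\end{definition}

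An {\em operator homotopy} is a norm continuous path of such operators $F$ on a
fixed field. It is a homotopy, by (\ref{E:perm}).

Let $(E,\vf,F)$ be a Kasparov module. Choose a continuous, quasi-invariant
approximate unit $\{u_t\}_{t\in L}$ of positive even contractions in $\sK(E)$
that is quasi-central for $F$ and $A$. The map $\Theta$ sends the class of
$(E,\vf,F)$ to the class of the constant field $EL$ with the operator
$\{(1-u_t)F(1-u_t)\}_t$.

\begin{remark}
It is enough to prove the Main Theorem for second countable $G$. Indeed, suppose
that $G$ acts continuously and isometrically on finitely many separable Banach
spaces. The kernel of the action is an intersection of countably many
neighbourhoods of the identity. By the Kakutani--Kodaira theorem
\cite[Thm.~2.B.6]{CdH}, it contains a compact normal subgroup $N$ with $G/N$
second countable. Hence every cycle and every homotopy, in either theory, comes
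from such a quotient. The groups $KK_G(A,B)$ and $KE_G(A,B)$ are then the direct
limits of the corresponding groups for these quotients, and our constructions
are compatible with the limits. {\em From now on $G$ is second countable.}
\end{remark}

\subsection{$KK$-theory}

We use Kasparov modules with $G$-continuous operators, as in \cite{Kas88}. Let
$\Cl$ be the Clifford algebra with one odd self-adjoint unitary generator $e$,
and put $KK^1_G(A,B)=KK_G(A,B\otimes\Cl)$. We need five standard results.

\medskip\noindent
{\bf (K1)} (A case of Kasparov's Technical Theorem \cite[Thm.~1.5]{Kas88}.)
Let $E_1$ and $E_2$ be separable graded subalgebras of $\sB(\E)$, with
$E_1E_2\subset\sK(\E)$ and with $E_1$ fixed pointwise by $G$. Let $\Delta$ be a
separable set of $G$-continuous operators that commute with $E_1$. Then there is
an even $G$-continuous operator $0\leq M\leq1$ such that $ME_1$, $(1-M)E_2$,
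$[M,\Delta]$ and $\{g(M)-M\}_{g\in G}$ consist of compact operators.

\medskip\noindent
{\bf (K2)} (\cite{Kas81}, \cite[\S2]{Kas88}.) The functor $KK_G$ is invariant
under homotopy and under equivariant Morita equivalence. Put
$\Sigma B=C_0((1,\infty),B)\otimes\Cl$ and $\mu(t)=1-2/t$. Let
$\beta\in KK_G(\C,\Sigma\C)$ be the class of the multiplier $\mu e$ of
$\Sigma\C$. The external product $z\mapsto z\times\beta$ is an isomorphism
$KK_G(A,B)\to KK_G(A,\Sigma B)$.

\medskip\noindent
{\bf (K3)} (\cite{CuSk}, \cite[\S7]{BaSk}; see also \cite{Ech}.) An extension of
$G$-algebras that has an even, equivariant, completely positive, contractive
section gives six-term exact sequences in both variables of $KK_G$.

\medskip\noindent
{\bf (K4)} (\cite[App.~A]{CoSk}, \cite[Prop.~9, Thm.~12]{Sk84},
\cite[\S2]{Kas88}.) Let $E_1$ be a Hilbert $D$-module and $(E_2,F_2)$ a Kasparov
$(D,B)$-module. For $\xi\in E_1$ let $T_\xi:E_2\to E_1\otimes_DE_2$ be the map
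$\eta\mapsto\xi\otimes\eta$. An odd operator $\cn F$ on $E_1\otimes_DE_2$ is an
{\em $F_2$-connection} if $T_\xi F_2-(-1)^{\partial\xi}\cn F\,T_\xi$ and
$F_2T_\xi^*-(-1)^{\partial\xi}T_\xi^*\cn F$ are compact for all homogeneous
$\xi$. If $\cn F$ and $\cn F'$ are $F_2$-connections and $k\in\sK(E_1)$, then
$$
[\cn F,k\otimes1],\qquad (k\otimes1)(\cn F^2-1),\qquad
(k\otimes1)(\cn F-\cn F')
$$
are compact. A Kasparov module $(E_1\otimes_DE_2,F)$ represents the product of
$(E_1,F_1)$ and $(E_2,F_2)$ if $F$ is an $F_2$-connection and
$a[F_1\otimes1,F]a^*\geq0$ modulo compact operators for all $a\in A$.

\medskip\noindent
{\bf (K5)} (\cite[\S6, Thm.~1]{Kas81}, \cite[Thm.~19]{Sk84}.) The Kasparov
$(C[0,1],\C)$-modules $(\C,\mathrm{ev}_0,0)$ and $(\C,\mathrm{ev}_1,0)$ are
connected by a finite chain of operator homotopies and of additions and
removals of degenerate modules.

\section{$KE$-theory: relaxed modules and their classes}

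The axioms of $KE$-theory treat $\sC$ and $\sJ$ differently. In this section we
pass to cycles for which all axioms hold modulo the single ideal $\sN$.

\subsection{Relaxed modules and cut-offs}

\begin{definition}
Let $(\E,\vf)$ be a field and let $F$ be an odd $G$-continuous operator on it.
The {\em defects} of $x=(\E,\vf,F)$ are the operators
\begin{equation}\label{E:defects}
(F-F^*)a,\qquad [F,a],\qquad (g(F)-F)a,\qquad (F^2-1)a,
\end{equation}
for $a\in A$ and $g\in G$. We say that $x$ is {\em of type $\sI$} if all its
defects lie in $\sI(\E)$. A {\em relaxed module} is a triple of type $\sN$.
Homotopies of relaxed modules are relaxed modules for $(A,B[0,1])$.
\end{definition}

For example, a Kasparov module $z$ gives a constant family $zL$ of type $\sC$.
Call an asymptotic Kasparov module {\em normalized} if $F=F^*$ and $\|F\|\leq1$.
The next lemma is essentially contained in \cite[\S2]{Mey16}. Let
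$\chi(r)=\max(-1,\min(1,r))$ and $\nu(F)=\chi\big((F+F^*)/2\big)$.

\begin{lemma}\label{L:norm}
An asymptotic Kasparov module $(\E,\vf,F)$ is operator homotopic to the
normalized module $(\E,\vf,\nu(F))$. Every normalized module is relaxed.
\end{lemma}

\begin{proof}
Let $R=(F+F^*)/2\in\sD_\sJ$. Since $(R-F)a\in\sJ$, the segment from $F$ to $R$
is an operator homotopy. Put $k=1-\chi(R)^2=(1-R^2)_+$. In $\sB(\E)/\sN$ the
element $R^2$ commutes with $A$, so there
$$
0\leq k\,a(R^2-1)a^*k=-ak^3a^*\leq0 .
$$
Hence $kA\subset\sN$. Thus $\chi(R)$ is of type $\sN$, which proves the last
assertion. The operators $R_s=(1-s)R+s\chi(R)$ are self-adjoint, lie in
$\sD_\sJ$, and satisfy $R_s^2-1\geq-k$. So they form an operator homotopy.
\end{proof}

\begin{lemma}\label{L:u}
Let $\Delta\subset\sB(\E)$ be a separable set of $G$-continuous operators, and
let $\Omega\subset\sN(\E)$ be separable. There is an even $G$-continuous
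$u\in\sC(\E)$, with $0\leq u\leq1$, such that
$$
[u,\Delta]\subset\sK,\qquad g(u)-u\in\sK\ \ (g\in G),\qquad
(1-u)\Omega\subset\sJ .
$$
\end{lemma}

\begin{proof}
Write a dense sequence in $\Omega$ as $c_n+j_n$, with $c_n\in\sC$ and
$j_n\in\sJ$. Apply (K1) with $E_1=C_0(L)$ and with $E_2\subset\sC$ the graded
$C^*$-algebra generated by the $c_n$. Take $u=M$. The inclusion
$uE_1\subset\sK$ says that $u\in\sC$, and $(1-u)(c_n+j_n)\in\sK+\sJ=\sJ$.
\end{proof}

\begin{definition}
A {\em cut-off} for a relaxed module $(\E,\vf,F)$ is an even $G$-continuous
$u\in\sC$, with $0\leq u\leq1$, such that the following operators lie in $\sJ$:
$[u,F]$, all $[u,a]$, all $g(u)-u$, and $(1-u)\delta$ for each defect $\delta$
of the first three kinds in (\ref{E:defects}). The cut-off is {\em complete} if
$(1-u)\delta\in\sJ$ for every defect $\delta$. We write $F^u=(1-u)F(1-u)$.
\end{definition}

Complete cut-offs exist by Lemma \ref{L:u}, because the defects form a separable
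set. The cut-offs form a convex set, and so do the complete ones.

\subsection{The class of a relaxed module}

\begin{prop}\label{P:class}
Let $x=(\E,\vf,F)$ be a relaxed module with cut-off $u$. Then $(\E,\vf,F^u)$ is
an asymptotic Kasparov module, and its class $\cls x\in KE_G(A,B)$ does not
depend on $u$. Moreover:
\begin{enumerate}
\item[(i)] $\cls x$ is additive in $x$, homotopy invariant, and natural in $A$
and $B$;
\item[(ii)] if $x$ is also an asymptotic Kasparov module, then $\cls x$ is its
usual class, and every element of $KE_G(A,B)$ arises in this way;
\item[(iii)] $\Theta([z])=\cls{zL}$ for every Kasparov module $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Modulo $\sJ$, the operator $u$ is invariant and commutes with $F$, $F^*$ and
$A$. So the defects of $F^u$ of the first three kinds lie in $\sJ$. Since
$F^u-F\in\sC$, the defects of the fourth kind lie in $\sN$. Thus $F^u$ defines
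an asymptotic Kasparov module. A segment between two cut-offs gives an operator
homotopy, which proves independence of $u$.

Cut-offs are preserved by direct sums and by homomorphisms in either variable,
in particular by evaluation of homotopies. This gives (i). In (ii) we may take
$u=0$, and the second assertion follows from Lemma \ref{L:norm}. For (iii), the
approximate unit $\{u_t\}$ in the definition of $\Theta$ is a cut-off for $zL$.
\end{proof}

\begin{lemma}\label{L:pure}
Let $x=(\E,\vf,F)$ be a relaxed module.
\begin{enumerate}
\item[(i)] If $x$ is of type $\sJ$, then $\cls x=0$.
\item[(ii)] If $x$ is of type $\sC$, then its fibre $x_1$ at $t=1$ is a Kasparov
module, and $\cls x=\Theta([x_1])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The triple $(C_0[0,1)\otimes\E,1\otimes\vf,1\otimes F)$ is a homotopy of
type $\sJ$ from $x$ to $0$.

(ii) Define $h:BL\to\sM(B[0,1]L)$ by $h(b)(s,t)=b(1+s(t-1))$, and put
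$\E'=\E\otimes_hB[0,1]L$. We claim that $\sC(\E)\otimes1\subset\sC(\E')$. For
$f\in C_0(L)$ we have $fh(b)\in B[0,1]L$, so
$$
f\cdot(\theta_{\xi b,\eta}\otimes1)=T_\xi\, fh(b)\,T_\eta^*
$$
is compact. This proves the claim for compact operators. Now let $T\in\sC(\E)$
and let $f$ be supported in $[1,t_0]$. Choose $f'\in C_c(L)$ equal to $1$ on
$[1,t_0]$. Then $f\cdot(T\otimes1)=f\cdot(f'T\otimes1)$, which is compact. The
claim follows.

Hence $(\E',\vf\otimes1,F\otimes1)$ is a homotopy of type $\sC$. Its ends are
$x_1L$ and $x$. Apply Proposition \ref{P:class}.
\end{proof}

\section{$KE$-theory: surjectivity of $\Theta$}

\subsection{A motivating example}

\begin{example}
Let $A=C(\mathbb T)$ and $B=\C$. On the constant field with fibre
$\ell^2\oplus(\ell^2)^{op}$ put
$$
\vf_t(f)=\begin{pmatrix}f(1)&0\\0&f(e^{i/t})\end{pmatrix},\qquad
F_t=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
This is an asymptotic Kasparov module. For $f(z)=z$, the commutator
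$[F_t,\vf_t(f)]$ is a non-zero multiple of a unitary, so no fibre is a Kasparov
module. One therefore cannot invert $\Theta$ by evaluating at some time $t$.
\end{example}

This example is harmless, since it is of type $\sJ$ and has class zero. In a
general module the defects from $\sC$ and from $\sJ$ are mixed, and the problem
is to separate them.

\subsection{Separation of the defects}

\begin{overview}
Given a relaxed module $x$, we take four steps.

\smallskip\noindent
{\bf Step 1.} Arrange that the underlying Hilbert $BL$-module is full.

\smallskip\noindent
{\bf Step 2.} Find $G$-algebras $I_1\subset\sC$ and $I_2\subset\sJ$ such that
$x$ defines a class $y\in KK_G(A,I_1+I_2)$.

\smallskip\noindent
{\bf Step 3.} Write $y$ as the sum of a class from $KK_G(A,I_1)$ and a class
from $KK_G(A,I_2)$.

\smallskip\noindent
{\bf Step 4.} Turn these two classes back into modules over $BL$, of types $\sC$
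and $\sJ$.
\end{overview}

Step 3 rests on the following theorem, proved in Subsection \ref{ss:MV}. It
assumes neither nuclearity nor the existence of sections. We have not found it
stated in this generality.

\begin{thm}[Technical Theorem]\label{T:MV}
Let $I$ be a $G$-algebra, and let $I_1$ and $I_2$ be closed, graded, invariant
ideals with $I=I_1+I_2$. Put $I_0=I_1\cap I_2$, and denote the inclusions by
$i_k:I_0\to I_k$ and $j_k:I_k\to I$. For every $G$-algebra $A$ there is an exact
sequence, with $n\in\mathbb Z/2$,
\begin{multline*}
\cdots\to KK^n_G(A,I_0)\xrightarrow{(i_{1*},-i_{2*})}
KK^n_G(A,I_1)\oplus KK^n_G(A,I_2)\\
\xrightarrow{j_{1*}+j_{2*}}KK^n_G(A,I)\to KK^{n+1}_G(A,I_0)\to\cdots
\end{multline*}
There is a similar sequence for $KK_G^*(\,\cdot\,,A)$, with the arrows reversed.
\end{thm}

\begin{thm}\label{T:onto}
The map $\Theta:KK_G(A,B)\to KE_G(A,B)$ is surjective.
\end{thm}

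\begin{proof}
By Proposition \ref{P:class}(ii), it suffices to show that $\cls x$ lies in the
image of $\Theta$ for every relaxed module $x=(\E,\vf,F)$.

{\em Step 1.} The triple $(BL,0,0)$ has no non-zero defects, so adding it does
not change $\cls x$. We may therefore assume that $\E$ is full. Then $\sK(\E)$
is equivariantly Morita equivalent to $BL$. The algebra $BL$ is equivariantly
contractible, since it is a cone. By (K2),
\begin{equation}\label{E:zero}
KK_G^*(A,\sK(\E))=0 .
\end{equation}

{\em Step 2.} Choose a complete cut-off $u$. Let $D\subset\sB(\E)$ be the
$C^*$-algebra generated by $\sK(\E)$, by $\vf(A)$, and by all $g(F)$ and $g(u)$.
The generators are $G$-continuous and form a separable set, so $D$ is a
$G$-algebra. Put
$$
I_1=D\cap\sC(\E),\qquad I_2=D\cap\sJ(\E),\qquad I=I_1+I_2 .
$$
These are closed, graded, invariant ideals of $D$, and $I_1\cap I_2=\sK(\E)$.
Each defect $\delta$ of $x$ belongs to $D$, and
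$$
\delta=u\delta+(1-u)\delta\in I_1+I_2 .
$$
Let $D$ act on the Hilbert $I$-module $I$ by left multiplication. Then
$(I,\vf,F)$ is a Kasparov $(A,I)$-module. Let $y\in KK_G(A,I)$ be its class.

{\em Step 3.} By (\ref{E:zero}) and Theorem \ref{T:MV}, there are
$y_k\in KK_G(A,I_k)$ with
$$
y=j_{1*}(y_1)+j_{2*}(y_2).
$$

{\em Step 4.} Let $(I',\sI)$ be one of the pairs $(I_1,\sC)$, $(I_2,\sJ)$,
$(I,\sN)$, so that $I'\subset\sI(\E)$. For a Kasparov $(A,I')$-module
$z=(E,\psi,S)$ put
$$
z\otimes\E=(E\otimes_{I'}\E,\ \psi\otimes1,\ S\otimes1).
$$
For $\xi,\eta\in E$ and $b\in I'$ we have
$\theta_{\xi b,\eta}\otimes1=T_\xi\,b\,T_\eta^*$. This lies in
$\sI(E\otimes_{I'}\E)$ by (\ref{E:perm}). Such operators $\theta_{\xi b,\eta}$
span a dense subspace of $\sK(E)$, so $z\otimes\E$ is of type $\sI$.

Since $I'[0,1]\subset\sI(\E[0,1])$, the same construction takes homotopies to
homotopies. It also respects direct sums. We obtain group homomorphisms
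$$
\Psi_{I'}:KK_G(A,I')\to KE_G(A,B),\qquad [z]\mapsto\cls{z\otimes\E}.
$$
Associativity of the tensor product gives $\Psi_I\circ j_{k*}=\Psi_{I_k}$. As
$I$ contains $\sK(\E)$, we have $I\otimes_I\E=\E$, so $\Psi_I(y)=\cls x$. Hence
$$
\cls x=\Psi_{I_1}(y_1)+\Psi_{I_2}(y_2).
$$
By Lemma \ref{L:pure}, the first term lies in the image of $\Theta$ and the
second is zero.
\end{proof}

\subsection{Proof of the Technical Theorem}\label{ss:MV}

The extensions $I_k\to I\to I/I_k$ need not have completely positive sections,
so we work with an auxiliary extension. It is modelled on the Toeplitz
extensions of \cite{Pim}. The device that makes its section equivariant is
Fell's trick, as used in \cite{Mey00} and \cite{Mey16}.

\begin{proof}[Proof of Theorem \ref{T:MV}]
Consider the $G$-algebra
$$
P=\{(b,c)\in I\oplus I_1:\ b-c\in I_2\}
$$
and the homomorphisms
\begin{align*}
\sigma_1&:I_1\to P,\ c\mapsto(c,c), & \sigma_2&:I_2\to P,\ b\mapsto(b,0),\\
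\kappa&:I_0\to P,\ c\mapsto(0,c), & q&:P\to I,\ (b,c)\mapsto b .
\end{align*}
The projection $P\to I_1$ has kernel $\sigma_2(I_2)$ and is split by $\sigma_1$.
By (K3),
\begin{equation}\label{E:split}
\sigma_{1*}+\sigma_{2*}:\ KK^n_G(A,I_1)\oplus KK^n_G(A,I_2)\longrightarrow KK^n_G(A,P)
\end{equation}
is an isomorphism. We have $q\sigma_k=j_k$. Also $\sigma_1i_1$ is the sum of the
homomorphisms $\kappa$ and $\sigma_2i_2$, whose ranges are orthogonal. So
$\kappa_*=\sigma_{1*}i_{1*}-\sigma_{2*}i_{2*}$. Since $I=I_1+I_2$, the map $q$
is onto, and we have an extension
\begin{equation}\label{E:ext}
0\longrightarrow I_0\xrightarrow{\ \kappa\ }P\xrightarrow{\ q\ }I\longrightarrow0 .
\end{equation}
Under (\ref{E:split}), a six-term sequence for (\ref{E:ext}) is exactly the
sequence in the theorem. The same holds in the other variable. Let
$\mathbb K=\sK(L^2G)$, trivially graded, with the action given by the left
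regular representation. By (K2) and (K3), it remains to find an even,
equivariant, completely positive, contractive section for (\ref{E:ext})
tensored with $\mathbb K$.

We have $I/I_0=I_1/I_0\oplus I_2/I_0$. Let $p\in\sM(I/I_0)$ be the projection
onto the first summand. It is even and invariant. Since $I$ is separable, the
map $\sM(I)\to\sM(I/I_0)$ is onto \cite[3.12.10]{Ped}. So $p$ lifts to an even
$m\in\sM(I)$ with $0\leq m\leq1$. The function $h\mapsto h(m)$ on $G$ is bounded
and strictly continuous. It therefore defines an even positive contraction
$$
\widetilde m\in\sB(L^2(G,I))=\sM(I\otimes\mathbb K),\qquad
(\widetilde m\xi)(h)=h(m)\,\xi(h).
$$
The group acts on $L^2(G,I)$ by $(g\xi)(h)=g(\xi(g^{-1}h))$, and this action
commutes with $\widetilde m$. Because $p$ is invariant, the image of
$\widetilde m$ in $\sM((I/I_0)\otimes\mathbb K)$ is $p\otimes1$. Hence, for
$b\in I\otimes\mathbb K$,
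$$
\widetilde m\,b\,\widetilde m\in I_1\otimes\mathbb K,\qquad
b-\widetilde m\,b\,\widetilde m\in I_2\otimes\mathbb K .
$$
So $b\mapsto(b,\widetilde m\,b\,\widetilde m)$ takes values in
$P\otimes\mathbb K$, and it is a section of the required kind.
\end{proof}

\section{$KE$-theory: the inverse of $\Theta$}

Injectivity of $\Theta$ is known from \cite{Mey16}. We give a different proof,
which produces a Kasparov module directly from an asymptotic one. The parameter
$t$ becomes the suspension variable.

\subsection{The map $\Lambda$}\label{ss:Lambda}

Let $(\E,\vf)$ be a field. On $\E\otimes\Cl$ put $\eps=1\otimes e$. This is an
odd, invariant, self-adjoint unitary that graded-commutes with
$\sB(\E)\otimes1$. We write $T$ for $T\otimes1$.

Call an operator $Z$ on $\E\otimes\Cl$ {\em based} if it is of type $\sK$ and
its fibre at $t=1$ is $-\eps$. The defects of a based operator vanish at $t=1$.
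They are therefore compact on the Hilbert $\Sigma B$-module
$\overline{C_0(1,\infty)\E}\otimes\Cl$. So $Z$ defines a class
$[Z]\in KK_G(A,\Sigma B)$. Based operators $Z$ and $Z'$ with
$(Z-Z')A\subset\sK$ are compact perturbations of each other on this module, and
have the same class.

Now let $(\E,\vf,F)$ be a normalized asymptotic Kasparov module. Put
$\lambda(t)=1-1/t$. Choose a complete cut-off $v$ whose fibre at $t=1$ is zero;
for instance, multiply any complete cut-off by $\lambda$. Define
$$
Q=\sin\pi F+(\cos\pi F)\,\eps,\qquad Q_v=v(Q+\eps)v-\eps .
$$
Since $\eps$ anticommutes with $\sin\pi F$ and commutes with $\cos\pi F$, the
operator $Q$ is an odd self-adjoint unitary.

\begin{lemma}\label{L:Q}
The operator $Q_v$ is based, and $(Q_v-Q)A\subset\sJ$.
\end{lemma}

\begin{proof}
The functions $\sin\pi r$ and $1+\cos\pi r$ vanish at $r=\pm1$. So $Q+\eps$ is a
norm limit of operators $R(1-F^2)$ with $R\in C^*(1,F,\eps)$. Modulo $\sJ$, the
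operator $v$ commutes with this algebra, and $(1-v)(1-F^2)a\equiv0$. Hence
$$
(Q_v-Q)a\equiv(v^2-1)(Q+\eps)a\equiv0\quad\text{modulo }\sJ .
$$
Both $Q$ and $Q_v$ are self-adjoint elements of $\sD_\sJ$, and $Q^2=1$. It
follows that $Q_v$ is of type $\sJ$.

Also $Q_v\equiv-\eps$ modulo $\sC$, and $-\eps$ has no non-zero defects. So
$Q_v$ is of type $\sC$. Thus it is of type $\sK=\sC\cap\sJ$, and its fibre at
$t=1$ is $-\eps$.
\end{proof}

The allowed operators $v$ form a convex set, so $[Q_v]$ does not depend on $v$.
For an arbitrary asymptotic Kasparov module, we first replace $F$ by $\nu(F)$.
The whole construction applies to homotopies, and it commutes with evaluation
and with direct sums. We obtain a homomorphism
$$
\Lambda:KE_G(A,B)\longrightarrow KK_G(A,\Sigma B),\qquad
[\E,\vf,F]\mapsto[Q_v].
$$

\subsection{The composition $\Lambda\circ\Theta$}

\begin{thm}\label{T:inv}
For every $z\in KK_G(A,B)$ we have $\Lambda(\Theta(z))=z\times\beta$.
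\end{thm}

\begin{proof}
Represent $z$ by $(E,\vf,F)$ with $F=F^*$ and $\|F\|\leq1$. Then $\Theta(z)$ is
represented by the normalized operator $\widehat F=F^u$ on $EL$. It is of type
$\sC$, it lies in $\sD_\sK$, and $\widehat F-F\in\sC$.

Let $X=[0,1]\times[-1,1]$, with coordinates $(l,r)$. Call a continuous map
$\zeta=(\zeta_1,\zeta_2):X\to\R^2$ {\em admissible} if
\begin{itemize}
\item $\zeta_1$ is odd and $\zeta_2$ is even in $r$;
\item $\zeta(0,r)=(0,-1)$ for all $r$;
\item $|\zeta|=1$ on the boundary $\partial X$.
\end{itemize}
Since $\lambda$ is central, we may define by functional calculus
$$
Z_\zeta=\zeta_1(\lambda,\widehat F)+\zeta_2(\lambda,\widehat F)\,\eps .
$$
This is an odd self-adjoint element of $\sD_\sK$, with fibre $-\eps$ at $t=1$,
and $Z_\zeta^2=|\zeta|^2(\lambda,\widehat F)$. The function $|\zeta|^2-1$ is a
uniform limit of multiples of $(1-l)(1-r^2)$, and
$(1-\lambda)(1-\widehat F^2)a$ is compact. Hence $Z_\zeta$ is based. The map
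$\zeta\mapsto Z_\zeta$ is norm continuous, so $[Z_\zeta]$ is constant along
paths of admissible maps. We compare the two admissible maps
$$
\zeta^0=\big(l\sin\pi r,\ l(1+\cos\pi r)-1\big),\qquad
\zeta^1=\big(2r\sqrt{l(1-l)},\ 2l-1\big).
$$

{\em (I) $[Z_{\zeta^0}]=\Lambda(\Theta(z))$.} Form $Q$ and $Q_v$ from
$\widehat F$. Then $Z_{\zeta^0}=\lambda(Q+\eps)-\eps$. The operator
$(Z_{\zeta^0}-Q_v)a$ lies in $\sC$, because $(Q+\eps)a$ and $v$ do. It lies in
$\sJ$, by Lemma \ref{L:Q} and because $\lambda(t)\to1$. So it is compact, and
the two classes agree.

{\em (II) $[Z_{\zeta^1}]=z\times\beta$.} We have $2\lambda-1=\mu$, so
$Z_{\zeta^1}=\sqrt{1-\mu^2}\,\widehat F+\mu\eps$. The function
$\sqrt{1-\mu^2}$ belongs to $C_0(1,\infty)$. Hence $Z_{\zeta^1}$ is a compact
perturbation of
$$
W=\sqrt{1-\mu^2}\,F+\mu\eps .
$$
For the same reason $\sqrt{1-\mu^2}\,T_\xi$ is compact for $\xi\in E$, so $W$ is
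a connection for the operator $\mu e$ on $\Sigma B$. Finally,
$[F,W]=2\sqrt{1-\mu^2}\,F^2\geq0$. By (K4), $W$ represents $z\times\beta$.

{\em (III) The maps $\zeta^0$ and $\zeta^1$ are joined by a path of admissible
maps.} Let $\Gamma=\partial X\cap\{r\geq0\}$, an arc from $(0,0)$ to $(1,0)$. On
$\Gamma$ both maps take values in the closed right half of the unit circle. So
$$
\zeta^i|_\Gamma=(\sin\omega_i,-\cos\omega_i)
$$
for continuous functions $\omega_i:\Gamma\to[0,\pi]$. Both functions vanish
where $l=0$, and both equal $\pi$ at $(1,0)$.

Interpolate linearly between $\omega_0$ and $\omega_1$. Extend the resulting
maps from $\Gamma$ to $\partial X$ by the required symmetry in $r$. This is
consistent at the ends of $\Gamma$, where the sine vanishes. Then extend them to
$X$ linearly along rays from $(1/2,0)$, with value $0$ at that point. We obtain
a path of admissible maps whose ends agree with $\zeta^0$ and $\zeta^1$ on
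$\partial X$. Two admissible maps that agree on $\partial X$ are joined by a
segment of admissible maps. This proves (III) and the theorem.
\end{proof}

By Theorem \ref{T:inv} and (K2), the map $\Theta$ is injective. It is surjective
by Theorem \ref{T:onto}. Its inverse is $\Lambda$ followed by the inverse of the
Bott isomorphism. This proves parts (a) and (b) of the Main Theorem.

\section{$KE$-theory: operator homotopies and perturbations}

\subsection{Homotopy and operator homotopy}

Call a triple $(\E,\vf,F)$ {\em trivial} if $F$ is an odd, invariant,
self-adjoint unitary that graded-commutes with $A$. Trivial modules are
degenerate in the sense of \cite{Du02}, and degenerate modules are
null-homotopic by the homotopy used in Lemma \ref{L:pure}(i). So the next
theorem gives part (c) of the Main Theorem.

\begin{thm}\label{T:oh}
If two asymptotic Kasparov modules $x_0$ and $x_1$ have the same class, then
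there are trivial modules $w_0$ and $w_1$ such that $x_0\oplus w_0$ and
$x_1\oplus w_1$ are operator homotopic.
\end{thm}

\begin{proof}
The relation in the conclusion is transitive. By Lemma \ref{L:norm}, we may
therefore assume that $x_0$ and $x_1$ are the ends of a normalized homotopy
$(\E,\vf,F)$, where $\E$ is a Hilbert $B[0,1]L$-module. Fix a complete cut-off
$u$ for it, and put $M=(1-u)^{1/2}$ and $N=u^{1/2}$. Then $N$ and $1-M$ lie in
$\sC(\E)$, and $M\delta\in\sJ(\E)$ for each defect $\delta$.

For relaxed modules, write $x\approx x'$ if, after trivial modules are added,
they are joined by a norm continuous path of relaxed modules on one field. This
is an equivalence relation compatible with direct sums. Two relaxed modules on
one field whose operators differ by an element of $\sC$ are equivalent, by the
segment between them. We first show that $x_0\approx x_1$.

\smallskip
{\em (I) Connections.} Let $y=(\hs,\pi,T)$ be a Kasparov $(C[0,1],\C)$-module,
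with $\pi$ unital, $T=T^*$, and trivial action of $G$. Form the field
$$
\E_y=\E\otimes_{B[0,1]L}(BL\otimes\hs).
$$
Operators on $\E$ act on it through the first factor. Ignoring the group, the
stabilization theorem gives an even adjointable isometry
$V:\E\to\ell^2\otimes B[0,1]L$, where $\ell^2$ is graded with both parts
infinite-dimensional. The usual Grassmann connection
$$
T'=(V\otimes1)^*(1\otimes1\otimes T)(V\otimes1)
$$
is a self-adjoint $(1\otimes T)$-connection on $\E_y$. Fix a non-negative
$f\in C_c(G)$ with integral $1$, and define the strict integral
$$
\cn T=\int_G f(g)\,g(T')\,dg .
$$
The operator $\cn T$ is $G$-continuous and self-adjoint, and it depends linearly
and contractively on $T$. It is again a connection, because
$$
T_\xi(1\otimes T)\mp g(T')T_\xi
=g\big(T_{g^{-1}\xi}(1\otimes T)\mp T'\,T_{g^{-1}\xi}\big)
$$
is compact and norm continuous in $g$. Each $g(\cn T)$ is also a connection.

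The action of $C_0(L)$ is central. So (K4) shows that, for $k\in\sC(\E)$ and any
other connection $\cn T''$,
\begin{equation}\label{E:conn}
[\cn T,k],\qquad k(\cn T^2-1),\qquad k(\cn T-\cn T'')\quad\text{lie in }\sC(\E_y).
\end{equation}
Moreover $\sJ(\E)$ maps into $\sJ(\E_y)$.

\smallskip
{\em (II) A relaxed module $x(y)$.} On $\E_y$ put
$$
F_y=MF+N\cn T .
$$
Write $\equiv$ for equality modulo $\sN(\E_y)$. Modulo this ideal, $M$ and $N$
are invariant and commute with $F$, $A$ and $\cn T$. For $S=F$ or $S\in\vf(A)$,
we have $NS\in\sC(\E)$, and (\ref{E:conn}) gives
$$
N[\cn T,S]=[\cn T,NS]-[\cn T,N]S\equiv0 .
$$
It follows that $F_y\equiv F_y^*$ and
\begin{align*}
[F_y,a]&\equiv M[F,a]+N[\cn T,a]\equiv0,\\
(g(F_y)-F_y)a&\equiv M(g(F)-F)a+N(g(\cn T)-\cn T)a\equiv0,\\
(F_y^2-1)a&\equiv M^2(F^2-1)a+N^2(\cn T^2-1)a+MN[F,\cn T]a\equiv0 .
\end{align*}
So $x(y)=(\E_y,\vf,F_y)$ is a relaxed module. By (\ref{E:conn}), another
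$G$-continuous connection changes $F_y$ by an element of $\sC(\E_y)$.

\smallskip
{\em (III) Dependence on $y$.} Up to $\approx$, the module $x(y)$ is additive in
$y$. It is invariant under operator homotopies of $y$, since $\cn T$ is
continuous in $T$.

Suppose that $y$ is degenerate. Then $T$ is a self-adjoint unitary that commutes
with $\pi$. So it defines a connection $\cn T=1\otimes T$ on $\E_y$, which is an
invariant self-adjoint unitary graded-commuting with all of $\sB(\E)$. Put
$u_s=(1-s)u+s$. The operators
$$
(1-u_s)^{1/2}F+u_s^{1/2}\,\cn T
=(1-s)^{1/2}MF+u_s^{1/2}\,\cn T,\qquad s\in[0,1],
$$
are of type $\sJ$. They join $x(y)$ to a trivial module, so $x(y)\approx0$.

For $y=(\C,\mathrm{ev}_i,0)$, the field $\E_y$ is that of $x_i$, and $F_y$ is
the evaluation of $MF$ at the end $i$. As $1-M\in\sC$, we get $x(y)\approx x_i$.

Now take the chain given by (K5). Compress each of its modules by $\pi(1)$ and
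replace the operator by its real part. This yields a chain of the same kind with
the same ends, in which all representations are unital and all operators are
self-adjoint. Hence $x_0\approx x_1$.

\smallskip
{\em (IV) Return to asymptotic Kasparov modules.} We have obtained a norm
continuous path $\{S_s\}$ of relaxed operators from $x_0\oplus w_0$ to
$x_1\oplus w_1$, with $w_0$ and $w_1$ trivial. By Lemma \ref{L:u} there is one
cut-off $u'$ for all $S_s$. Then $\{S_s^{u'}\}$ is an operator homotopy of
asymptotic Kasparov modules. For $i=0,1$, both $0$ and $u'$ are cut-offs for
$S_i$. So $r\mapsto S_i^{ru'}$ is an operator homotopy from $S_i$ to
$S_i^{u'}$. Concatenate these three paths.
\end{proof}

\subsection{Perturbation to a family of Kasparov modules}

The deformation to compact commutators that is asked for in \cite[\S2]{Mey16}
follows from Theorem \ref{T:onto}. We can now say more: after a trivial module
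is added, it suffices to conjugate by an asymptotically central unitary and to
make a perturbation that vanishes at infinity.

\begin{cor}
Let $x$ be a normalized asymptotic Kasparov module. There is a trivial module
$w$ with the following property. Writing $x\oplus w=(\E,\vf,F)$, there are an
even unitary $U\in\sD_\sJ$ and an operator $F'\in\sD_\sK$ of type $\sC$ such
that
$$
(U^*FU-F')\,a\in\sJ\qquad\text{for all }a\in A .
$$
In particular, every fibre $(\E_t,\vf_t,F'_t)$ is a Kasparov module.
\end{cor}

\begin{proof}
By Theorems \ref{T:onto} and \ref{T:oh}, we can choose $w$ so that $F$ is
operator homotopic to a normalized operator $F''$ of type $\sC$. Applying $\nu$,
we may assume that the whole path is normalized.

Let $\sD_0=\{T\in\sD_\sJ:TA\subset\sN\}$, a closed graded ideal of $\sD_\sJ$. In
$\sD_\sJ/\sD_0$ the path consists of odd self-adjoint unitaries. If $W$ and $W'$
are two of these that are close, then the unitary part of $(1+W'W)/2$ is even,
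is close to $1$, and conjugates $W$ to $W'$. It is the exponential of an even
skew-adjoint element, so it lifts to an even unitary in $\sD_\sJ$. Subdividing
the path, we find an even unitary $U\in\sD_\sJ$ such that
$S=U^*FU-F''$ lies in $\sD_0$.

Choose $u$ by Lemma \ref{L:u}, with $\Delta=\vf(A)\cup\{S\}$ and $\Omega=SA$.
Put $F'=F''+uSu$. This operator lies in $\sD_\sJ$ and is of type $\sC$, so it
lies in $\sD_\sK$. Modulo $\sJ$ we have
$(U^*FU-F')a\equiv(1-u^2)Sa\equiv0$.
\end{proof}

\section{Final remarks: products, exactness and $E$-theory}

\subsection{Consequences of the isomorphism}

The first statement uses only the Main Theorem and the naturality of $\Theta$.
It extends the non-equivariant exact sequences of \cite[\S5]{Du02}.

\begin{cor}
In both variables, $KE_G$ has six-term exact sequences for the extensions in
{\rm (K3)}, and Mayer--Vietoris sequences for all pairs of ideals as in Theorem
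\ref{T:MV}.
\end{cor}

By \cite{Sk91}, $KE$-theory is not exact on arbitrary extensions. This can
already be deduced from Meyer's natural splitting.

For the next statement we quote from \cite{Du16} that $\Theta$ and $\Xi$
preserve products, and that $\Xi\circ\Theta$ is the canonical functor from
$KK$-theory to $E$-theory.

\begin{cor}
The functor $\Theta:\mathbf{KK_G}\to\mathbf{KE_G}$ is an isomorphism of
categories. It identifies Dumitra\c{s}cu's product with the Kasparov product,
and $\Xi$ with the canonical functor to $E$-theory.
\end{cor}

Consequently, on trivially graded $G$-algebras, $KE_G$ is the universal
homotopy invariant, stable, split exact functor, since $KK_G$ is \cite{Th98}.
For trivial $G$ and trivially graded algebras, $\Xi:KE(A,B)\to E(A,B)$ is an
isomorphism whenever $A$ is nuclear, since the same holds for $KK(A,B)$
\cite{Hg90}, \cite{CoHg}. Also, the left inverse of $\Theta$ constructed in
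\cite{Mey16} is a two-sided inverse, and so it agrees with ours.

\subsection{Non-separable coefficients}

\begin{prop}
If $G$ is second countable, then $\Theta$ remains an isomorphism when $A$ is
separable and $B$ is only $\sigma$-unital.
\end{prop}

\begin{proof}
Sections 2 and 4 use only that $B$ is $\sigma$-unital, so $\Theta$ is injective.
Let $x=(\E,\vf,F)$ be a relaxed module with a complete cut-off $u$. Let $D$ be
the $G$-algebra generated by $\vf(A)$, $C_0(L)$, and the translates of $F$ and
$u$.

Choose a countable generating set of $\E$. Enlarge it so that the rank-one
operators formed from its elements span a space whose closure contains
$D\cap\sK(\E)$. Now construct a separable subspace $\E_0\subset\E$ containing
this set, and a separable subalgebra $B_0\subset B$, by repeating the following
operations countably often and then taking closures: apply $G$ and the grading;
apply $D$ to vectors; adjoin the values of inner products to $B_0$; multiply
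vectors by $B_0L$.

Then $\E_0$ is a $D$-invariant Hilbert $B_0L$-module with
$\E_0\otimes_{B_0L}BL=\E$, and $D\cap\sK(\E)$ acts on $\E_0$ by compact
operators. For each defect $\delta$, the operator $u\delta$ restricts to an
element of $\sC(\E_0)$, and $(1-u)\delta$ restricts to an element of
$\sJ(\E_0)$. So $x$ is induced from a relaxed module for $(A,B_0)$. By Theorem
\ref{T:onto} and naturality, $\cls x$ lies in the image of $\Theta$.
\end{proof}

\end{document}
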